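\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\newtheorem*{ThC}{Theorem C}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Cons}[Prop]{Construction}
\theoremstyle{remark}
\newtheorem{Rem}[Prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\aff}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\ev}{{\bar0}}
\newcommand{\odd}{{\bar1}}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lfg}{\mathbf{SSp}^{\mathrm{lfg}}_{\K}}
\DeclareMathOperator{\Spec}{Spec}
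\DeclareMathOperator{\Hom}{Hom}
\newcommand{\GHom}{\underline{\mathrm{Hom}}}

\begin{document}

\title{Singular superspaces via Taylor expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the three main theorems of Alldridge, Hilgert, and Wurzbacher on locally finitely generated superspaces. They concern the existence of fibre products, the description of morphisms by coordinates, and the bundle structure of relative Weil functors. The smooth, real analytic, complex analytic, and \emph{cs} categories are all covered. A morphism with prescribed coordinates is obtained from an ordinary map by two displacements: an imaginary one, given by almost analytic extension, and a nilpotent one, given by Taylor's formula.
\end{abstract}

\maketitle

\section{Introduction}

Intersections and infinitesimal thickenings of supermanifolds need not be supermanifolds. Alldridge--Hilgert--Wurzbacher \cite{ahw} found a category $\Lfg$ which accommodates both, and in which one can still compute with coordinates. Its objects, the \emph{locally finitely generated} superspaces, embed locally into an affine superspace $\aff^{p|q}$ and are \emph{tidy}: a superfunction that vanishes to infinite order at every point is zero.

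The theory depends on a field $\K$ of scalars, a field $\Bbbk\subseteq\K$ in which the even coordinates take their values, and a differentiability class. There are five versions: real smooth, real analytic, and complex analytic, where $\K=\Bbbk$, and the smooth and analytic \emph{cs} cases, where $(\K,\Bbbk)=(\C,\R)$. In each of them, we prove the three main theorems of Ref.~\cite{ahw}.

\begin{ThA}
The category $\Lfg$ has a terminal object and fibre products. Any finite product of supermanifolds, formed in $\Lfg$, is a supermanifold.
\end{ThA}

\begin{ThB}
Let $X\in\Lfg$, and let $Y$ be an open subspace of $\aff^{p|q}$, with standard coordinates $(t,\theta)$. Then $\vphi\mapsto(\vphi^\sharp t,\vphi^\sharp\theta)$ is a bijection, natural in $X$, from $\Hom(X,Y)$ onto
\[
  \bigl\{(f,\eta)\in\Gamma(\OO_X)_\ev^p\times\Gamma(\OO_X)_\odd^q\bigm| f(x)\in Y_0\text{ for all }x\in X_0\bigr\}.
\]
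\end{ThB}

\begin{ThC}
Let $X$ be a supermanifold over $S\in\Lfg$, and let $A=\K\oplus\n$ be a Weil superalgebra with $\dim\n=k|\ell$. Then $\GHom_S(\Spec_SA,X)$ is a relative fibre bundle over $X/S$. Over a chart of fibre dimension $p|q$, it is trivial with fibre
\[
  F^{m|n}\colon T\mapsto\Gamma(\OO_T)_\ev^m\times\Gamma(\OO_T)_\odd^n,\qquad m|n=(pk+q\ell)|(p\ell+qk).
\]
If $\K=\Bbbk$, or if $m=0$ for all charts, it is represented by a supermanifold over $S$.
\end{ThC}

Theorem C is given in the precise form of \cite[\S5.4]{ahw}, where the total space of a fibre bundle is allowed to be a sheaf on $\Lfg$. The proviso in its last sentence cannot be dropped (Proposition~\ref{prop:sharp}).

\smallskip\noindent
The main difficulty is the existence of the morphism in Theorem B. In Ref.~\cite{ahw}, this property is propagated through a chain of permanence results for colimits, retractable thickenings, and subspaces, which rest on the infinitesimal neighbourhoods of the diagonal. The \emph{cs} case then requires a real form of $X$ and its approximation by nilpotent thickenings, based on formal Noetherianity and Krull's theorem.

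We replace all of this by one decomposition. Locally, a tuple $f$ as in Theorem B can be written
\[
  f=g'+ig''+\nu.
\]
Here, $g'$ and $g''$ are pulled back from ordinary $\Bbbk$-valued functions on an ambient affine space, and $\nu$ is nilpotent. The term $g''$ is present only in the \emph{cs} case, and it vanishes at all points of $X$. An ordinary function can be composed with $g'$. The displacement by $\nu$ is carried out by a finite Taylor sum. The displacement by $ig''$ is not nilpotent in general, and for it, we compose an \emph{almost analytic extension} of the function with $(g',g'')$. Such extensions are unique only up to functions that are flat along $\R^p$, but this is exactly the ambiguity that tidiness removes. Once Theorem B is known, a fibre product is cut out of affine superspace by a single ideal, and Theorem C is a matter of splitting $A=\K\oplus\n$.

Let us say what is borrowed. The notions and the three theorems are those of Ref.~\cite{ahw}. So are the short arguments for Lemmas~\ref{lem:weil} and~\ref{lem:unique}, the tidying of an ideal, and the computation of Weil functors in a chart; we include all proofs, and use no result of that paper. Lemmas~\ref{lem:unique} and~\ref{lem:nil} are the two halves of the classical proof of the chart theorem of Leites \cite{leites}. The finite Taylor sum already underlies Weil's work \cite{weil}, which was extended to supermanifolds in Ref.~\cite{bcf}. Lifting functions to an ambient space is the usual method for analytic spaces \cite{fischer} and differentiable spaces \cite{ns}, and is used in Ref.~\cite{ahw} as well. Tidiness is a form of the near-point determinacy of Refs.~\cite{mr,cr}. In those works, as for the $\mathcal C^\infty$-superschemes of Ref.~\cite{ort}, substitution into differentiable functions is part of the given structure, whereas here it has to be constructed. Almost analytic extensions are a standard tool in analysis, going back to H\"ormander and Nirenberg, see Refs.~\cite{nirenberg,ms}. What we contribute is their application to \emph{cs} spaces, and the resulting direct route to the theorems.

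\medskip\noindent
The article is arranged as follows. Section~\ref{sec:gen} contains the definitions and two formal lemmas. Theorem B is proved in Section~\ref{sec:coord}, the essential step being Proposition~\ref{prop:imag}. Theorems A and C are derived from it in Section~\ref{sec:fib}.

\section{Preliminaries on superspaces}\label{sec:gen}

In this section, we fix our terminology and record what we need on Weil thickenings and on gluing.

\subsection{Superspaces and embeddings}

Throughout, $(\K,\Bbbk,\varpi)$ is one of
\[
  (\R,\R,\infty),\quad(\R,\R,\omega),\quad(\C,\C,\omega),\quad(\C,\R,\infty),\quad(\C,\R,\omega).
\]
The last two are the \emph{cs} cases, in the terminology of Ref.~\cite{dm}.

\begin{Def}[Superspaces]
A \emph{superspace} $X$ is a topological space $X_0$ with a sheaf $\OO_X$ of supercommutative $\K$-superalgebras whose stalks are local. Their maximal ideals are denoted by $\m_x$. All spaces occurring below have residue field $\K$ at every point, and we make this part of the definition; thus, a section $f$ has \emph{values} $f(x)\in\K$. A \emph{morphism} $\vphi\colon X\to Y$ consists of a continuous map $\vphi_0$ and an even $\K$-algebra morphism $\vphi^\sharp\colon\vphi_0^{-1}\OO_Y\to\OO_X$ that is local on stalks. Morphisms preserve values.

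A morphism $j\colon X\to Y$ is an \emph{embedding} if $j_0$ is a homeomorphism onto a locally closed subset and $j^\sharp$ is surjective on stalks. We then identify $X_0$ with its image, so that $\OO_X=(\OO_Y|_{X_0})/\ker j^\sharp$.
\end{Def}

It follows that a morphism $g\colon T\to Y$ factors through $j$ if and only if $g_0(T_0)\subseteq X_0$ and $g^\sharp$ annihilates $\ker j^\sharp$, and that the factorisation is unique. Composites of embeddings are embeddings.

\begin{Def}[Affine superspace]
Let $\aff^p$ be $\Bbbk^p$ with the sheaf of $\K$-valued functions of class $\mathcal C^\varpi$, and with coordinate functions $t_1,\dotsc,t_p$. Let $\aff^{p|q}$ be $\Bbbk^p$ with the sheaf $\OO_{\aff^p}[\theta_1,\dotsc,\theta_q]$, where the $\theta_b$ are odd indeterminates. The \emph{coordinates} of a morphism $\vphi\colon X\to\aff^{p|q}$ are the tuple $(\vphi^\sharp t,\vphi^\sharp\theta)$.
\end{Def}

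Note that $\vphi_0(x)=(\vphi^\sharp t)(x)$. A $\mathcal C^\varpi$ map between open subsets of $\Bbbk^r$ and $\Bbbk^p$ defines a morphism, by composition of functions. For a germ $h\in\OO_{\aff^p,c}$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
  \partial^\alpha h(c)=0\ \text{ for all }|\alpha|<N\quad\Longrightarrow\quad h\in\m_c^N.
\end{equation}
In the smooth case, this is the integral form of the remainder; in the analytic case, one groups the terms of the power series.

\subsection{Tidiness and Weil thickenings}

\begin{Def}[Tidiness and local finite generation]
A section $f\in\OO_X(U)$ is \emph{flat} if $f_x\in\m_x^N$ for all $x\in U$ and all $N$. The superspace $X$ is \emph{tidy} if all flat local sections vanish. It is \emph{locally finitely generated} if it is tidy and is covered by open subspaces that embed into affine superspaces. These spaces form the full subcategory $\Lfg$.
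\end{Def}

In Ref.~\cite{ahw}, tidiness is demanded of the local embeddings $j$: a local section whose germ lies in $\ker j_x^\sharp+\m_x^N$ for all $N$ and all points $x$ of $X_0$ in its domain must belong to $\ker j^\sharp$. This is the same condition, because $j^\sharp$ is surjective on stalks and $\ker j_x^\sharp+\m_x^N$ is the preimage of the $N$th power of the maximal ideal of $\OO_{X,x}$.

\begin{Cons}[Weil thickenings]
A \emph{Weil superalgebra} is a finite-dimensional supercommutative algebra $A=\K\oplus\n$, where $\n$ is a nilpotent graded ideal. For a superspace $X$, put $X^A=(X_0,\OO_X\otimes A)$. The maximal ideal at $x$ is $\m_x\otimes A+\OO_{X,x}\otimes\n$. We write $*=\aff^0$ for the terminal superspace, and $\Spec A=*^A$.
\end{Cons}

\begin{Lem}\label{lem:weil}
We have $X^A=X\times\Spec A$ in the category of superspaces. If $X$ is tidy, then so is $X^A$. In particular, $\aff^{p|q}\in\Lfg$.
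\end{Lem}

\begin{proof}
The tensor product is the coproduct of supercommutative algebras, and locality imposes no condition on the nilpotent ideal $\n$. This gives the first claim. If $\n^{d+1}=0$, then
\[
  (\m_x\otimes A+\OO_{X,x}\otimes\n)^{N+d}\subseteq\m_x^N\otimes A.
\]
So a flat section of $\OO_X\otimes A$ has flat coefficients in any basis of $A$. Finally, $\aff^p$ is tidy since its sections are determined by their values, and $\aff^{p|q}$ is its thickening by a Grassmann algebra.
\end{proof}

\subsection{Gluing}

A \emph{sheaf} on $\Lfg$ is a contravariant set-valued functor whose restriction to the open subspaces of any $T\in\Lfg$ is a sheaf on $T_0$. We use the following variant of a familiar criterion, compare \cite[Chapter 0, \S4.5]{ega}.

\begin{Lem}\label{lem:glue}
Let $E$ be a sheaf on $\Lfg$ and $B$ a topological space. Suppose that each $e\in E(T)$ is assigned a continuous map $e_0\colon T_0\to B$, compatibly with pullback. For open $V\subseteq B$, put $E_V(T)=\{e\mid e_0(T_0)\subseteq V\}$. If $B$ has an open cover $(V_a)$ such that each $E_{V_a}$ is representable, then $E$ is represented by some $R\in\Lfg$, and the open subspace of $R$ lying over $V_a$ represents $E_{V_a}$.
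\end{Lem}

\begin{proof}
Let $(R_a,e_a)$ represent $E_{V_a}$. Its open subspace $R_{ab}$ over $V_b$ represents $E_{V_a\cap V_b}$. Hence, there are unique isomorphisms $R_{ab}\to R_{ba}$ matching $e_a$ with $e_b$. By uniqueness, they satisfy the cocycle condition. So the $R_a$ glue to a superspace $R$, which lies in $\Lfg$ since this is a local condition, and the $e_a$ glue to some $e\in E(R)$ with $e_0^{-1}(V_a)=R_{a,0}$. Any element of $E(T)$ lies locally on $T$ in some $E_{V_a}$. It is therefore the pullback of $e$ along a unique morphism to $R$, first locally, and then globally by the sheaf property.
\end{proof}

\section{Morphisms and their coordinates}\label{sec:coord}

In this section, we prove Theorem B. We first show that coordinates determine a morphism, and then describe two ways of displacing them.

\subsection{Uniqueness}

\begin{Lem}\label{lem:unique}
If $X$ is tidy, then two morphisms $\vphi,\psi\colon X\to\aff^{p|q}$ with the same coordinates are equal.
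\end{Lem}

\begin{proof}
We have $\vphi_0=\psi_0$, and $\vphi^\sharp$ and $\psi^\sharp$ agree on polynomials in $(t,\theta)$. By \eqref{eq:taylor}, a local section $h$ of $\OO_{\aff^{p|q}}$ is congruent to such a polynomial modulo $\m_c^N$, for any $N$ and any point $c$ of its domain. Thus, $\vphi^\sharp h-\psi^\sharp h$ is flat, and so it vanishes.
\end{proof}

\subsection{Nilpotent and imaginary displacements}

\begin{Lem}\label{lem:nil}
Let $X$ be any superspace and $\sigma\colon X\to\aff^p$ a morphism. Let $\nu_1,\dotsc,\nu_p$ be even nilpotent, and $\eta_1,\dotsc,\eta_q$ odd, global sections of $\OO_X$. Then $\vphi_0=\sigma_0$ and
\begin{equation}\label{eq:nil}
  \vphi^\sharp\Bigl(\sum\nolimits_Ih_I\theta^I\Bigr)=\sum\nolimits_{I,\alpha}\frac1{\alpha!}\,\sigma^\sharp(\partial^\alpha h_I)\,\nu^\alpha\eta^I
\end{equation}
define a morphism $\vphi\colon X\to\aff^{p|q}$ with coordinates $(\sigma^\sharp t+\nu,\eta)$.
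\end{Lem}

\begin{proof}
The sum is finite. On $\OO_{\aff^p}$, it is multiplicative by the Leibniz rule, and the $\theta_b$ are free odd generators over $\OO_{\aff^p}$. So $\vphi^\sharp$ is an algebra morphism. It is local, since all terms other than $\sigma^\sharp(h_\varnothing)$ are nilpotent. The coordinates can be read off from \eqref{eq:nil}.
\end{proof}

For the rest of this subsection, let $(\K,\Bbbk)=(\C,\R)$. We denote the coordinates on $\aff^{2p}$ by $(u,v)$, and identify $\R^p$ with $\{v=0\}\subseteq\R^{2p}$.

\begin{Prop}[Imaginary displacement]\label{prop:imag}
Let $X$ be tidy and $\psi\colon X\to\aff^{2p}$ a morphism with $\psi_0(X_0)\subseteq\R^p$. Then there is a morphism $\sigma\colon X\to\aff^p$ with coordinates $\psi^\sharp(u+iv)$.
\end{Prop}

For the proof, let $\mathcal E\subseteq\OO_{\aff^{2p}}|_{\R^p}$ be the sheaf of germs of \emph{almost analytic} functions. These are the functions $H$ such that
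\begin{equation}\label{eq:aa}
  \partial_v^\alpha H(u,0)=i^{|\alpha|}\,\partial_u^\alpha H(u,0)
\end{equation}
for all multi-indices $\alpha$, at all points $(u,0)$ of their domain. By the Leibniz rule, $\mathcal E$ is a sheaf of subalgebras. It contains the functions $u_a+iv_a$.

\begin{Lem}\label{lem:aa}
The restriction map $\varrho\colon\mathcal E\to\OO_{\aff^p}$, $H\mapsto H(\cdot,0)$, is surjective on stalks.
\end{Lem}

\begin{proof}
Let $h$ be a germ on $\aff^p$. If $\varpi=\omega$, its power series defines a holomorphic germ $H(u,v)=h(u+iv)$, and this satisfies \eqref{eq:aa}.

If $\varpi=\infty$, we use Borel's method of summation, as in \cite[Theorem 1.2.6]{hormander}. Represent $h$ by a compactly supported function, choose $\chi\in\mathcal C_c^\infty(\R^p)$ equal to $1$ near $0$, and put
\[
  H_\alpha(u,v)=\frac1{\alpha!}\,\partial^\alpha h(u)\,(iv)^\alpha\,\chi(v/\eps_\alpha).
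\]
For fixed $\alpha$, every derivative of $H_\alpha$ of order less than $|\alpha|$ is uniformly $O(\eps_\alpha)$ as $\eps_\alpha\to0$. Choose $\eps_\alpha>0$ such that all of these are bounded by $2^{-|\alpha|}$. Then $H=\sum_\alpha H_\alpha$ converges uniformly, along with each of its termwise derivatives. Hence, $H$ is smooth and $\partial_v^\alpha H(u,0)=i^{|\alpha|}\partial^\alpha h(u)$ for all $\alpha$. That is, $H$ restricts to $h$ and satisfies \eqref{eq:aa}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:imag}]
Let $\sigma_0$ be $\psi_0$, viewed as a map to $\R^p$. Suppose that $H$ is almost analytic and vanishes on $\R^p$. By \eqref{eq:aa}, so do all $\partial_v^\alpha H$, and hence, all $\partial_u^\beta\partial_v^\alpha H$. By \eqref{eq:taylor}, we have $H_c\in\m_c^N$ for every $N$ and every $c\in\R^p$ in the domain of $H$. As $\psi_0$ takes its values in $\R^p$, the section $\psi^\sharp H$ is flat, and therefore zero.

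Thus, the algebra morphism $\psi^\sharp\colon\sigma_0^{-1}\mathcal E\to\OO_X$ annihilates $\sigma_0^{-1}\ker\varrho$. By Lemma~\ref{lem:aa}, it descends to an algebra morphism $\sigma^\sharp\colon\sigma_0^{-1}\OO_{\aff^p}\to\OO_X$. This preserves values, so it is local. Since $\varrho(u_a+iv_a)=t_a$, we have $\sigma^\sharp t_a=\psi^\sharp(u_a+iv_a)$.
\end{proof}

\subsection{Existence}

We return to arbitrary $(\K,\Bbbk,\varpi)$.

\begin{proof}[Proof of Theorem B]
Naturality is clear, and injectivity is Lemma~\ref{lem:unique}. A morphism $\vphi$ to $\aff^{p|q}$ factors through $Y$ if and only if the values of $\vphi^\sharp t$ lie in $Y_0$. It remains to find a morphism $X\to\aff^{p|q}$ with given coordinates $(f,\eta)$, where $f$ has its values in $\Bbbk^p$. By Lemma~\ref{lem:unique}, local solutions agree on overlaps, so the problem is local on $X$.

We may therefore assume that there are an embedding $j\colon X\to\aff^{r|s}$, an open set $W\subseteq\Bbbk^r$ containing $X_0$, and even sections $\tilde f_a$ over $W$ with $j^\sharp\tilde f_a=f_a$. Let $g_a\in\OO_{\aff^r}(W)$ be the term of $\tilde f_a$ that is free of odd coordinates. Let $\pi\colon X\to\aff^r|_W$ be the morphism obtained by restricting $j^\sharp$ to ordinary functions. Then $f_a-\pi^\sharp g_a$ is even and nilpotent. By Lemma~\ref{lem:nil}, it suffices to find a morphism $\sigma\colon X\to\aff^p$ with coordinates $\pi^\sharp g$.

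If $\K=\Bbbk$, then $g\colon W\to\Bbbk^p$ is a $\mathcal C^\varpi$ map, and we take $\sigma=g\circ\pi$. In the \emph{cs} case, $(\operatorname{Re}g,\operatorname{Im}g)\colon W\to\R^{2p}$ is a $\mathcal C^\varpi$ map. Its composite $\psi$ with $\pi$ satisfies $\psi^\sharp(u+iv)=\pi^\sharp g$. Moreover, $\psi_0(X_0)\subseteq\R^p$, since $g(x)=f(x)$ is real for $x\in X_0$. So Proposition~\ref{prop:imag} supplies $\sigma$.
\end{proof}

\begin{Rem}
In Ref.~\cite{ahw}, the \emph{cs} case is obtained from the proposition on tidy approximation in \S3.4. It represents a tidy, formally Noetherian space as the inductive limit of the tidied infinitesimal neighbourhoods of its reduction. As stated, this fails in the analytic categories: the one-point space with the algebra $\R\{t\}$ of convergent power series satisfies the hypotheses, whereas the limit has the algebra $\R[[t]]$. The above proof needs no such approximation.
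\end{Rem}

\section{Fibre products and Weil bundles}\label{sec:fib}

In this section, we deduce Theorems A and C. In both cases, Lemma~\ref{lem:glue} reduces the problem to one in affine superspace, where Theorem B applies.

\subsection{Fibre products}

By Theorem B, we have in $\Lfg$
\begin{equation}\label{eq:prod}
  \aff^{p|q}\times\aff^{r|s}=\aff^{p+r|q+s}.
\end{equation}

\begin{Prop}[Existence of fibre products]\label{prop:fib}
Let $\vphi\colon X\to Z$ and $\psi\colon Y\to Z$ be morphisms in $\Lfg$. Then $X\times_ZY$ exists in $\Lfg$, and its underlying topological space is $X_0\times_{Z_0}Y_0$.
\end{Prop}

\begin{proof}
We have to represent the sheaf
\[
  E(T)=\{(a,b)\in\Hom(T,X)\times\Hom(T,Y)\mid\vphi\circ a=\psi\circ b\}.
\]
By Lemma~\ref{lem:glue} with $B=X_0\times Y_0$, we may assume that there are embeddings $j_X\colon X\to\aff^{p|q}$ and $j_Y\colon Y\to\aff^{r|s}$. Let $M$ be the product \eqref{eq:prod}, with projections $\pi_1,\pi_2$. Since $Z_0$ is locally Hausdorff, its diagonal is locally closed. Hence, $C=X_0\times_{Z_0}Y_0$ is locally closed in $X_0\times Y_0$, and so in $M_0$.

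Let $c=(x,y)\in C$ and $z=\vphi_0(x)=\psi_0(y)$. Let $\mathcal I_c\subseteq\OO_{M,c}$ be the ideal generated by all differences
\begin{equation}\label{eq:ideal}
  \pi_1^\sharp h_1-\pi_2^\sharp h_2,\quad\text{where}\quad j_X^\sharp h_1=\vphi^\sharp w\ \text{ and }\ j_Y^\sharp h_2=\psi^\sharp w\ \text{ for some }w\in\OO_{Z,z}.
\end{equation}
Here, $h_1$ and $h_2$ are germs on the two affine superspaces, at $x$ and $y$, respectively. These relations pass to homogeneous components and persist at nearby points of $C$. So the $\mathcal I_c$ are the stalks of a graded ideal sheaf $\mathcal I\subseteq\OO_M|_C$. We have $\mathcal I_c\subseteq\m_c$, since $h_1(x)=w(z)=h_2(y)$.

Let $\mathcal J\supseteq\mathcal I$ be the graded ideal sheaf given on open sets $U\subseteq C$ by
\[
  \mathcal J(U)=\{h\in(\OO_M|_C)(U)\mid h_c\in\mathcal I_c+\m_c^N\text{ for all }c\in U\text{ and all }N\}.
\]
Then $\mathcal J_c\subseteq\m_c$, so $P=(C,(\OO_M|_C)/\mathcal J)$ is a superspace embedded in $M$. If $h$ represents a flat section of $\OO_P$, then $h_c\in\mathcal J_c+\m_c^N\subseteq\mathcal I_c+\m_c^N$ for all $c$ and $N$, so that $h$ is a section of $\mathcal J$. Thus, $P$ is tidy, and $P\in\Lfg$.

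For $T\in\Lfg$ and $g\colon T\to M$, we claim that the following are equivalent:
\begin{enumerate}
  \item $g$ factors through $P$;
  \item $g_0(T_0)\subseteq C$, and $g^\sharp$ annihilates $\mathcal I$;
  \item $g=(j_X\circ a,j_Y\circ b)$ for some $(a,b)\in E(T)$.
\end{enumerate}
Clearly, (1) implies (2). Given (2), $g^\sharp$ maps the sections of $\mathcal J$ to flat sections, and these vanish since $T$ is tidy. This gives (1).

Given (3), we have $g_0(T_0)\subseteq C$, and $g^\sharp$ maps the generator \eqref{eq:ideal} to $a^\sharp\vphi^\sharp w-b^\sharp\psi^\sharp w=0$. This gives (2). Conversely, assume (2). Taking $w=0$ and $h_2=0$ in \eqref{eq:ideal}, we see that $(\pi_1\circ g)^\sharp$ annihilates $\ker j_X^\sharp$. So $\pi_1\circ g=j_X\circ a$ for some $a$, and likewise, $\pi_2\circ g=j_Y\circ b$ for some $b$. The maps underlying $\vphi\circ a$ and $\psi\circ b$ agree. Since $j_X^\sharp$ and $j_Y^\sharp$ are surjective, every germ $w$ occurs in \eqref{eq:ideal}, whence $a^\sharp\vphi^\sharp w=b^\sharp\psi^\sharp w$. This gives (3).

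The factorisations in (1) and (3) are unique, so $P$ represents $E$.
\end{proof}

\begin{Def}[Relative supermanifolds]
Let $X\to S$ be a morphism in $\Lfg$. A \emph{chart of fibre dimension $p|q$} is a non-empty open subspace of $X$, together with an isomorphism over $S$ onto an open subspace of $S\times\aff^{p|q}$. We call $X$ a \emph{supermanifold over $S$} if it is covered by charts and $X_0$ is Hausdorff. For $S=*$, we speak of a \emph{supermanifold}.
\end{Def}

\begin{Cor}[Products of supermanifolds]\label{cor:prod}
If $X$ and $Y$ are supermanifolds over $S$, then so is $X\times_SY$.
\end{Cor}

\begin{proof}
The underlying space is a subspace of $X_0\times Y_0$, and hence Hausdorff. Let $U$ and $V$ be charts of $X$ and $Y$, of fibre dimensions $p|q$ and $r|s$. By the universal property, $U\times_SV$ is an open subspace both of $X\times_SY$ and of $(S\times\aff^{p|q})\times_S(S\times\aff^{r|s})$. By \eqref{eq:prod}, the latter is $S\times\aff^{p+r|q+s}$.
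\end{proof}

\begin{proof}[Proof of Theorem A]
The terminal object $*$ is a supermanifold. The remaining statements are Proposition~\ref{prop:fib} and the case $S=*$ of Corollary~\ref{cor:prod}.
\end{proof}

\subsection{Weil bundles}

Let $A=\K\oplus\n$ be a Weil superalgebra.

\begin{Prop}[Thickenings are locally finitely generated]\label{prop:thick}
If $T\in\Lfg$, then $T^A\in\Lfg$.
\end{Prop}

\begin{proof}
By Lemma~\ref{lem:weil}, $T^A$ is tidy. An embedding $T\to\aff^{p|q}$ induces an embedding of $T^A$ into $(\aff^p)^{A'}$, where $A'$ is the Weil superalgebra $\K[\theta_1,\dotsc,\theta_q]\otimes A$. So it suffices to embed $(\aff^p)^{A'}$.

Let $\nu_1,\dotsc,\nu_r$ and $\eta_1,\dotsc,\eta_s$ be bases of the even and the odd part of the maximal ideal of $A'$. Let $\sigma\colon(\aff^p)^{A'}\to\aff^{p+r}$ be the projection to $\aff^p$, followed by $t\mapsto(t,0)$. Lemma~\ref{lem:nil} turns $\sigma$ into a morphism $\vphi\colon(\aff^p)^{A'}\to\aff^{p+r|s}$ with coordinates $(t,\nu,\eta)$. The map $\vphi_0$ is a closed embedding. By \eqref{eq:nil}, the image of $\vphi^\sharp$ on stalks contains $\OO_{\aff^p}\otimes1$ as well as $\nu$ and $\eta$, so $\vphi^\sharp$ is surjective.
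\end{proof}

\begin{Def}[Weil functors and fibre bundles]
Let $X\to S$ be a morphism in $\Lfg$, and put $\Spec_SA=S^A$. The \emph{relative inner hom} $\GHom_S(\Spec_SA,X)$ is the functor
\[
  T/S\mapsto\Hom_S(T\times_S\Spec_SA,X).
\]
As usual, we regard it as a functor on $\Lfg$ with a morphism to $S$, by including the morphism $T\to S$ in the data.

A sheaf $E$ with a morphism to $X$ is a \emph{relative fibre bundle} over $X/S$ if $X$ is covered by open subspaces $U$ for which $U\times_XE$ is isomorphic over $U$ to $U\times_SF$, for some sheaf $F$ over $S$. Below, $F=S\times F^{m|n}$, so that $U\times_SF=U\times F^{m|n}$.
\end{Def}

\begin{proof}[Proof of Theorem C]
Write $E=\GHom_S(\Spec_SA,X)$. By Lemma~\ref{lem:weil} and Proposition~\ref{prop:thick}, we have $T\times_S\Spec_SA=T^A$. So $E(T)$ is the set of pairs $(s,\xi)$, where $s\colon T\to S$, and $\xi\colon T^A\to X$ is a morphism over $S$. As $T^A$ has the same underlying space as $T$, the functor $E$ is a sheaf. The augmentation $A\to\K$ gives a section $\iota\colon T\to T^A$ of the projection. We define $E\to X$ by $(s,\xi)\mapsto\xi\circ\iota$.

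Let $U\subseteq S\times\aff^{p|q}$ be a chart of $X$. A pair $(s,\xi)$ lies in $(U\times_XE)(T)$ if and only if $\xi$ factors through $U$. Given $s$, such a $\xi$ is determined by its component in $\aff^{p|q}$. By Theorem B, applied to $T^A$, it therefore amounts to a tuple
\[
  (f,\eta)\in(\Gamma(\OO_T)\otimes A)_\ev^p\times(\Gamma(\OO_T)\otimes A)_\odd^q
\]
with $(s_0(x),f(x))\in U_0$ for all $x\in T_0$. Split the tuple according to $A=\K\oplus\n$. The condition concerns only $s$ and the $\K$-component. By Theorem B, applied to $T$, these two amount to an arbitrary morphism $T\to U$, namely $\xi\circ\iota$. The $\n$-component is an arbitrary element of
\[
  (\Gamma(\OO_T)\otimes\n)_\ev^p\times(\Gamma(\OO_T)\otimes\n)_\odd^q,
\]
which a homogeneous basis of $\n$ identifies with $F^{m|n}(T)$. All of this is natural in $T$, so $U\times_XE\cong U\times F^{m|n}$ over $U$.

Now, assume that $\K=\Bbbk$, or that $m=0$ for all charts. Then $F^{m|n}$ is represented by $\aff^{m|n}$, by Theorem B. By Lemma~\ref{lem:glue} with $B=X_0$, the sheaf $E$ is represented by some $R\in\Lfg$. It is covered by the open subspaces $U\times\aff^{m|n}\subseteq S\times\aff^{p+m|q+n}$, and these are charts. Finally, $R_0$ is Hausdorff, since it is locally trivial over the Hausdorff space $X_0$, with Hausdorff fibres.
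\end{proof}

We finish by confirming that the last sentence of Theorem C is sharp, as is remarked in \cite[\S5.4]{ahw}. This is not needed for the three theorems.

\begin{Prop}[Failure of representability]\label{prop:sharp}
In the setting of Theorem C, let $(\K,\Bbbk)=(\C,\R)$, and suppose that $m>0$ for some chart. Then $\GHom_S(\Spec_SA,X)$ is not representable in $\Lfg$.
\end{Prop}

\begin{proof}
Otherwise, its fibre $F^{m|n}$ over a point of that chart would be represented by some $Q\in\Lfg$, by Theorem A. Let $g\colon\aff^2\to Q$ correspond to the tuple $(u+iv,0,\dotsc,0)$. For $e,e'\colon T\to\aff^2$, we have $g\circ e=g\circ e'$ if and only if $e^\sharp(u+iv)=e'^\sharp(u+iv)$. Taking $T=*$, we see that $g_0$ is injective.

Next, take $T=\Spec\C[\eps]/(\eps^2)$ with $\eps$ even. For $c\in\R^2$, let $e$ and $e'$ have the coordinates $(c_1+\eps,c_2+i\eps)$ and $(c_1,c_2)$, respectively. Then $g\circ e=g\circ e'$. By \eqref{eq:nil}, this means that $(\partial_u+i\partial_v)(g^\sharp h)(c)=0$ for every germ $h$ on $Q$ at $g_0(c)$. So all functions $g^\sharp h$ are holomorphic. The even coordinates of a local embedding of $Q$ thus pull back to real-valued holomorphic functions, which are locally constant. This contradicts the injectivity of $g_0$.
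\end{proof}

\end{document}
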